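# Electric dipole moments and the strong CP phase from collective CP violation in family-symmetric SUSY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric $SU(3)$ flavour models with spontaneous CP violation place the electron electric dipole moment (EDM) near its present limit and do not control the strong CP phase $\bar\theta$. We present three variations of a gravity-mediated model in which CP violation needs four small Yukawa entries at once. Two use finite subgroups of $SU(3)$ and include a vacuum alignment mechanism. For these we show, to all orders in flavon insertions and loops, that the flavour-blind phases and the lepton EDM phases are of order $4\times10^{-14}$ for $\tan\beta=10$, although the CKM phase is large. This gives $d_e\sim10^{-39}\,e$ cm for TeV superpartners. With arbitrary trilinear terms, $\bar\theta$ is near its limit of $10^{-10}$. If the trilinear terms come only from the Kähler potential, which may be generic, then $\bar\theta\lesssim10^{-11}$. The third variation keeps a single $SU(3)$ and gives $d_e\lesssim10^{-34}\,e$ cm.

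## 1. Introduction

When gravity transmits supersymmetry (SUSY) breaking, the soft terms are as general as the symmetries allow. TeV superpartners then face three difficulties.

- **The flavour problem.** Sfermion mixing must respect kaon data and ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [1].
- **The CP problem.** The limit $|d_e|<4.1\times10^{-30}\,e$ cm [2] requires flavour-blind phases below about $10^{-4}$.
- **The strong CP problem.** The neutron EDM requires $|\bar\theta|\lesssim10^{-10}$ [3]. Even if $\bar\theta$ vanishes at tree level, gluino loops with non-universal soft terms generically give $\bar\theta\sim\alpha_s/4\pi$ [4].

An $SU(3)$ family symmetry that breaks together with CP addresses the first two [5]. Jones Pérez [6] compared three versions of this model with $A_0=0$. The best protected, RVV1, reaches $d_e\sim10^{-29}\,e$ cm for light superpartners, and RVV2 does so up to almost 2 TeV. Related $SU(3)$ analyses appear in [7, 8]. Abelian symmetries suppress flavour-blind phases by powers of the flavon vevs [9, 10], down to about $10^{-6}$ in [9].

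The closest work on $\bar\theta$ is due to Barr [11]. He combined triangular Yukawa matrices with alignment and noted that the gluino correction is a CP-odd product of four entries, enhanced by a small denominator. His toy model gives $\bar\theta\sim10^{-9}\tan^2\beta$ at one loop, and he pointed to patterns that do better. He left open the construction of a symmetry that also solves the flavour problem.

Antusch et al. [12] obtained real determinants and a right unitarity triangle from a discrete symmetry, but did not bound the soft-term corrections. Other constructions use flavour-blind mediation [13] or, most recently, scalars at $10^8$–$10^9$ GeV [14].

We use Barr's observation, the discrete phases of [12], non-Abelian sfermion degeneracy [15], and a nine-link texture of the kind classified in [16]. The new elements are:

- a symmetry and a vacuum that enforce the suppression for every allowed operator;
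- a proof that the suppression holds at every loop order;
- a further suppression of $\bar\theta$ by the degeneracy of the right-handed squarks.

Section 2 defines the model. Sections 3 and 4 treat the leptons and the quarks.

## 2. The Model

### 2.1 Yukawa textures

With rows labelling the doublets, we take

$$
Y_u=\begin{pmatrix}u_{11}&u_{12}&0\\0&u_{22}&0\\0&0&u_{33}\end{pmatrix},\quad
Y_d=\begin{pmatrix}d_{11}&d_{12}&0\\0&d_{22}&d_{23}\\0&0&d_{33}\end{pmatrix},\quad
Y_e={\rm diag}(e_{11},e_{22},e_{33}). \tag{1}
$$

Following [16], we call the non-zero entries *links*. The link $u_{12}$ is imaginary and the others are real. Rounded high-scale values for $\tan\beta=10$ are:

| | 11 | 12 | 22 | 23 | 33 |
|---|---|---|---|---|---|
| $u$ | $3\times10^{-6}$ | $1.25\,i\times10^{-4}$ | $1.4\times10^{-3}$ | – | $0.5$ |
| $d$ | $5\times10^{-5}$ | $2.13\times10^{-4}$ | $10^{-3}$ | $2.5\times10^{-3}$ | $0.07$ |
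| $e$ | $2\times10^{-5}$ | – | $4\times10^{-3}$ | – | $0.07$ |

Let $t_u=|u_{12}/u_{22}|=0.089$ and $t_d=d_{12}/d_{22}=0.213$. To leading order the CKM matrix is a product of an up 12 rotation, a down 23 rotation and a down 12 rotation. Hence $|V_{cb}|\simeq d_{23}/d_{33}$, $|V_{ub}/V_{cb}|\simeq t_u$, $|V_{td}/V_{ts}|\simeq t_d$, and

$$
|V_{us}|^2\simeq\frac{t_u^2+t_d^2}{(1+t_u^2)(1+t_d^2)}=(0.225)^2 . \tag{2}
$$

The unitarity triangle has angles close to $(90^\circ,23^\circ,67^\circ)$, in agreement with data [16, 17].

The four links $u_{12},u_{22},d_{12},d_{22}$ form the only closed loop. Our results are expressed through

$$
\zeta=|u_{12}u_{22}d_{12}d_{22}|\simeq3.7\times10^{-14},\quad
\xi_d=\frac{\zeta}{d_{22}^2}\simeq3.7\times10^{-8},\quad
\xi_u=\frac{\zeta}{u_{22}^2}\simeq1.9\times10^{-8}. \tag{3}
$$

### 2.2 Symmetries and vacuum

CP is exact, so all coefficients are real. Each species $f=Q,u^c,d^c,L,e^c$ is a triplet of its own group $\Gamma_f=\Delta(96)\times Z_4$, where $\Delta(96)\subset SU(3)$. Concretely, $\Gamma_f$ permutes the three families and multiplies each by any fourth root of unity.

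The Higgs doublets are neutral. Under a $Z_4^R$ symmetry, matter has charge 1 and the Higgs doublets and flavons have charge 0. The $\mu$ term arises from the Kähler potential [18].

Each link $\ell$ has two flavons $\phi_\ell$ and $\phi^c_\ell$, which are anti-triplets of the two species it joins. The three 11 links also have a singlet $s_\ell$; for the others we set $s_\ell=1$. In units of the cutoff $\Lambda$,

$$
W_Y=\sum_\ell H\,(f\cdot\phi_\ell)(f^c\cdot\phi^c_\ell)\,s_\ell+\dots \tag{4}
$$

Private $U(1)$ symmetries rephase the flavons of each link while keeping their product fixed.

For a link at position $(i,j)$, the vevs of $\phi_\ell$ and $\phi_\ell^c$ point along axes $i$ and $j$. The link $z_\ell$ is the product of the non-zero components. Apart from the 33 links, the table then requires vevs between $0.011$ and $0.063$, so the light-family hierarchy comes from powers of $\varepsilon\approx0.03$. We denote by $\Delta\simeq2.5\times10^{-3}$ the largest squared vev among the quark flavons outside the 33 links.

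Each flavon $\varphi$ has a driving field $P_\varphi$ with R-charge 2, the conjugate $\Gamma$ representation, and the private charges of $\varphi^{-5}$. Real parameters $\sigma_\varphi$, with the private charges of $\varphi^4$, break the $U(1)$'s softly to $Z_4$'s. Small $\sigma_\varphi$ are therefore technically natural. The driving superpotential is

$$
W_D=\sum_{\varphi,i}P_{\varphi,i}\,\varphi_i\Big(a_\varphi\varphi_i^4+b_\varphi\sum_{j\ne i}\varphi_j^4-\sigma_\varphi\Big)+\dots \tag{5}
$$

The dots in Eqs. (4) and (5) stand for all other allowed operators. Powers of the large top flavons only renormalize the real coefficients displayed, family by family.

For $\sigma_\varphi/a_\varphi>0$ there are supersymmetric vacua with $P_\varphi=0$ and with each $\varphi$ along one axis, where $\varphi^4=\sigma_\varphi/a_\varphi$. Every link is then real or imaginary, as in [12].

From this finite set we choose the vacuum of Eq. (1), with signs that give $\bar\theta\simeq0$ rather than $\pi$. It breaks CP because the invariant $u_{12}u_{22}^*d_{12}^*d_{22}$ is imaginary.

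### 2.3 Soft terms and selection rules

SUSY is broken by a neutral field $X$. We assume that, without the flavons, $X$ has an isolated CP-conserving minimum with masses of order the soft scale $m$. It couples through all allowed operators in the Kähler potential and the gauge kinetic functions.

The flavon masses are $\sigma_\varphi\Lambda\gtrsim10^{-8}\Lambda$. For $\Lambda\gtrsim10^{16}$ GeV they far exceed $m$, and the flavons can be integrated out by solving $\partial W=0$ [19]. The exact flavour group is finite, so there are no flavour D-terms or Goldstone bosons.

Let $M_f$ and $D_f$ be the Yukawa and dipole matrices just below the superpartner threshold. Our statements concern their expansion in flavons and loops. The notation $O(x)$ means that every term contains a factor at most as large as $x$. Numerical estimates take operator coefficients of order one, as in [6].

**Rule 1.** *The soft terms, $M_f$ and $D_f$ are power series in the links and their conjugates. The coefficients are real and depend on the moduli $|\varphi|^2$. The series are covariant under the $Z_4$ rephasing of each matter field. Superpotential couplings contain no conjugate links.*

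*Proof.* The Jacobian of the F-term equations from Eq. (5) is diagonal. Its entries are $4\sigma_\varphi$ along the vev and $(b_\varphi/a_\varphi-1)\sigma_\varphi$ in the other directions. It is invertible for generic coefficients, so the full equations can be solved by iteration.

Evaluate the omitted terms on the leading solution and replace each $\sigma_\varphi$ by $a_\varphi\varphi^4$. The private charges force every term in the equation for $\varphi$ to have the form $\varphi^5\prod_\ell z_\ell^{n_\ell}$, with $n_\ell\geq0$. Dividing by the Jacobian, each component shifts by $\varphi$ times a power series in the links. Further iterations preserve this form.

Operators built from matter fields are neutral under the private symmetries. They therefore depend on the flavons only through $z_\ell$, $z_\ell^*$ and $|\varphi|^2$. The iteration, canonical normalization, running and threshold matching all respect CP and the $Z_4$ rephasings. Loop functions are regular in the small off-diagonal sfermion masses, so they introduce no inverse links. ∎

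**Rule 2.** *Let $F$ be a series in the links with real coefficients, possibly with negative powers, that is invariant under sign changes of the matter fields. Then ${\rm Im}\,F$ is odd, and ${\rm Re}\,F$ is even, in each of $u_{12},u_{22},d_{12},d_{22}$ separately. Both are even in every other link. In particular, ${\rm Im}\,F=O(\zeta)$ if there are no negative powers.*

*Proof.* Flipping the sign of $u_1^c$, $u_3^c$, $d_1^c$ or $e_i^c$ flips only $u_{11}$, $u_{33}$, $d_{11}$ or $e_{ii}$, respectively. Flipping $Q_3$ and $u^c_3$ flips only $d_{33}$. Flipping $d_3^c$ as well flips only $d_{23}$. So $F$ is even in all these links.

Flipping $u_2^c$, $d_2^c$ and $Q_1$ now shows that $F$ is invariant under joint sign changes of $(u_{12},u_{22})$, $(d_{12},d_{22})$ and $(u_{12},d_{12})$. Each term thus has the same parity in all four loop links. Since $u_{12}$ is the only imaginary link, a term is imaginary exactly when that parity is odd. ∎

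The gaugino masses, $\mu$ and $B\mu$ are invariants without negative powers, so their phases are $O(\zeta)$. The tadpole for ${\rm Im}\,X$ is CP-odd and invariant, so the back-reaction on the hidden sector is also $O(\zeta)$.

### 2.4 Three variations

**Variation I** is the model above, with all coefficients in $W_Y+W_D$ depending on $X$. Its trilinear terms are not aligned with the Yukawa couplings.

**Variation II** has $W_Y+W_D$ independent of $X$, a condition preserved by the non-renormalization theorem. The Kähler potential remains generic and still generates non-universal trilinear terms. This is less restrictive than the choice $A_0=0$ of [6].

**Variation III** places all five species in triplets of one continuous $SU(3)$, as in [5, 6]. There is a $U(1)$ for each species, and the private $U(1)$'s are retained. Here we assume the alignment, as [6] does: vevs and F-terms lie along the same axes, with the phases used above. Trilinear coefficients are arbitrary.

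In variation III each off-diagonal link also fills the transposed entry. We omit $u_{11}$ and $d_{11}$, since $y_u\sim|u_{12}|^2/u_{22}$ and $y_d\sim d_{12}^2/d_{22}$ are reproduced when the transposed entries have relative coefficients of about $0.3$ and $1.1$. The CKM matrix is unchanged at leading order.

## 3. Phenomenology in the Leptonic Sector

### 3.1 Lepton Flavour Violation

In variations I and II, flipping $L_i$ and $e_i^c$ together leaves every link unchanged. Before neutrino masses are added, this is an unbroken symmetry. The matrices $M_e$ and $D_e$ are exactly diagonal, and $\mu\to e\gamma$, $\tau\to\mu\gamma$ and $\mu$–$e$ conversion vanish.

For the neutrinos, add three singlets $N_a$ with real Majorana masses, each odd under its own parity. Couple them to the $L_i$ through links of size at most $\eta$. The parities force these links to appear in pairs, so flavour-violating insertions are $\delta=O(\eta^2)$. The only invariant pairs are squared moduli, so new CP-odd invariants are $O(\eta^4)$.

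We take $\eta\lesssim10^{-4}$, which corresponds to $M_N\lesssim10^7$ GeV and makes $\eta^4\ll\zeta$. The usual estimate [20],

$$
{\rm BR}(\mu\to e\gamma)\sim\frac{\alpha^3}{G_F^2}\frac{\delta^2}{m^4}\tan^2\beta , \tag{6}
$$

then gives less than $10^{-21}$ at $m=1$ TeV.

In variation III the quark links feed into the sleptons. Let $K$ be any matrix that transforms like a kinetic term. Its 12 and 13 entries are odd under the first-family parity, so each term contains $u_{12}$ or $d_{12}$, apart from $O(\eta^2)$ contributions. The species $U(1)$'s require a second link from the same sector.

The pairs $u_{12}u_{33}$ and $d_{12}d_{33}$ have the wrong family charges, with or without conjugation. They need a further charged pair, which costs at least $u_{22}u_{33}=7\times10^{-4}$. The largest remaining pair is $d_{12}d_{23}$. Therefore

$$
|K_{12}|,\ |K_{13}|\lesssim k\equiv d_{12}d_{23}\simeq5\times10^{-7}, \tag{7}
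$$

and ${\rm BR}(\mu\to e\gamma)\lesssim10^{-18}$.

### 3.2 Electric Dipole Moments

Let $\phi_e=\arg(D_e/M_e)$, modulo $\pi$, be evaluated for the electron mass eigenstate. For a degenerate spectrum, the one-loop dipole of [21] gives

$$
d_e\simeq e\,\frac{5g^2+g'^2}{384\pi^2}\frac{m_e\tan\beta}{m^2}\sin\phi_e
\simeq6\times10^{-26}\,\frac{\tan\beta}{10}\Big(\frac{\rm TeV}{m}\Big)^2\sin\phi_e\ \ e\,{\rm cm}. \tag{8}
$$

In variations I and II, $(M_e)_{11}$ and $(D_e)_{11}$ are odd under $e_1^c\to-e_1^c$. Each is therefore $e_{11}$ times an invariant power series. By Rule 2, at every loop order,

$$
\phi_e=O(\zeta),\qquad |d_e|\sim2\times10^{-39}\ e\,{\rm cm}\quad(\tan\beta=10,\ m=1\ {\rm TeV}). \tag{9}
$$

The enhancement by $m_\tau/m_e$ that dominates $d_e$ in [6] cannot occur. The same phase bound holds for the muon and the tau.

In variation III, an imaginary invariant is odd in $u_{12}$. The first-family parity then requires $d_{12}$, and the species $U(1)$'s require one more up link and one more down link. Invariant phases are thus at most of order $|u_{12}u_{33}d_{12}d_{33}|\simeq9\times10^{-10}$.

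Every contribution to $M_e$ or $D_e$ is a diagonal Yukawa or trilinear matrix multiplied on both sides by matrices of type $K$. Its 11 entry is $e_{11}$ times an invariant, plus $O(k^2y_\tau)$. The rotations to the electron mass eigenstate are $O(k)$, and they shift this entry by a further $O(k^2y_\tau)$. Hence

$$
|\phi_e|\lesssim|u_{12}u_{33}d_{12}d_{33}|+k^2\frac{y_\tau}{y_e}\simeq2\times10^{-9},\qquad |d_e|\lesssim10^{-34}\ e\,{\rm cm}. \tag{10}
$$

A single $SU(3)$ is therefore enough to put $d_e$ four orders of magnitude below the limit at 1 TeV, with arbitrary trilinear coefficients.

## 4. Phenomenology in the Quark Sector

This section concerns variations I and II. We make no claim about $\bar\theta$ in variation III.

### 4.1 The Strong CP Phase

The QCD angle and the gluino phase are $O(\zeta)$ by Section 2.3. Running in the Standard Model is negligible [22]. It remains to bound $\arg\det(M_uM_d)$. We write $\kappa$ for a one-loop threshold factor and show that

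$$
\bar\theta=O(\zeta)+\kappa\,O(\xi_d+\xi_u)\qquad\text{(variation I)}, \tag{11}
$$

$$
\bar\theta=O(\zeta)+\kappa\,\Delta\,O(\xi_d+\xi_u)\qquad\text{(variation II)}. \tag{12}
$$

We give the argument for the down quarks. The up sector follows on exchanging $u\leftrightarrow d$, with $u_{33}$ factored from the third column.

**Structure of the determinant.** By the sign changes used in Rule 2, the first column of $M_d$ is divisible by $d_{11}$ and its third row by $d_{33}$. So

$$
F_d=\frac{\det M_d}{d_{11}d_{22}d_{33}} \tag{13}
$$

is an invariant whose only possible singularity is a simple pole in $d_{22}$.

By Rule 2, ${\rm Re}\,F_d$ is even in $d_{22}$, so it is regular and of order one. Every term of ${\rm Im}\,F_d$ contains $u_{12}u_{22}d_{12}$ and at most one inverse power of $d_{22}$. Thus $\arg F_d=O(\xi_d)$ at every loop order.

**Tree level.** Canonical normalization multiplies the determinant by a positive number [13], so only the holomorphic $Y_d$ matters. The $Z_4$ charges of $u_2^c$, $d_2^c$ and $Q_1$ fix the exponents of $(u_{12},u_{22},d_{12},d_{22})$ in $F_d$ to be $(n,-n,-n,n)$ modulo 4. Imaginary terms have $n$ odd.

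All exponents are non-negative, except that the last may be $-1$. The largest imaginary terms therefore have exponents $(3,1,1,-1)$ and $(1,3,3,1)$. Their sizes are $\xi_d|u_{12}|^2$ and $\zeta u_{22}^2d_{12}^2$, both below $\zeta$. In the up sector the corresponding pole term is $\xi_ud_{12}^2<\zeta$.

The $O(\xi_d)$ term thus starts at one loop, which proves Eq. (11).

**Variation II.** Here the trilinear matrix has the form $A_d=K Y_d+Y_dK'$. Every contribution to $M_d$ contains $Y_d$ or $A_d$ on the open quark line, so

$$
M_d=\sum_a K^L_a\,Y_d\,K^R_a , \tag{14}
$$

where $K_a^L$ and $K_a^R$ transform like the $Q$ and $d^c$ kinetic terms.

Since $F_d$ is even in $d_{23}$, terms containing this link cost $d_{23}^2\ll\Delta$. They already satisfy Eq. (12), so we set $d_{23}=0$. The third family then decouples. Its diagonal entry is $d_{33}$ times an invariant power series and contributes a phase $O(\zeta)$.

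On the remaining $2\times2$ block, write $K_a^R=r_a\mathbf 1+\tilde K_a$ with $\tilde K_a$ traceless. Suppose the flavons of $d_{11}$, $d_{12}$ and $d_{22}$ are switched off. The vacuum then preserves the subgroup of $\Gamma_{d^c}$ acting on the first two families. That action is irreducible, so $\tilde K_a$ vanishes by Schur's lemma.

The diagonal entries of $\tilde K_a$ are invariants. Each of their terms therefore contains a squared modulus of one of these flavons, or the square of one of these links, or is $O(\zeta)$. The off-diagonal entries are odd under the flips of both $d_1^c$ and $d_2^c$. They contain $d_{11}$ times either $d_{12}$ or $d_{22}$.

Now factor $Y_d=T\,{\rm diag}(d_{11},d_{22})$, where $T$ and $T^{-1}$ are power series in the links and $t_d$. Conjugating $\tilde K_a$ by the diagonal factor turns its off-diagonal entries into multiples of $d_{11}^2$ and $d_{22}^2$, with coefficients regular in $t_d$. Hence

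$$
M_dY_d^{-1}=\sum_a r_aK_a^L+\sum_aK_a^L\,Y_d\tilde K_aY_d^{-1}, \tag{15}
$$

and each term of the second sum is $O(\zeta)$ or has a factor $O(\Delta)$ that is even in all links.

The determinant of the first sum is an invariant power series, so its phase is $O(\zeta)$. By Rule 2, the remaining imaginary terms must contain $u_{12}u_{22}$ and either $d_{12}$ or $t_d$, in addition to the even factor. They are $O(\Delta\,\xi_d)$. They also carry a loop factor, because $\det(M_dY_d^{-1})$ is positive at tree level. This proves Eq. (12).

**Numerical size.** Expand the gluino threshold [23] in the squark mass insertions $\delta_Q$ and $\delta_d$, with $M_3=\mu=m$. Up to signs, the leading terms are

$$
\delta\bar\theta\simeq\frac{\alpha_s}{9\pi m}\,{\rm Im\,Tr}\big(\delta_QA_dY_d^{-1}\big)+\frac{\alpha_s\tan\beta}{18\pi}\,{\rm Im\,Tr}\big(\delta_QY_d\,\delta_d\,Y_d^{-1}\big). \tag{16}
$$

For $\alpha_s=0.08$ and $\tan\beta=10$, the two prefactors give $\kappa\simeq3\times10^{-3}$ and $1.4\times10^{-2}$.

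In variation I, let $(A_d)_{ij}=a_{ij}(Y_d)_{ij}$, and let $(\delta_Q)_{21}$ contain the allowed term $c\,u_{22}u_{12}^*$. Since $(A_dY_d^{-1})_{12}=(a_{12}-a_{11})t_d$, the first trace gives

$$
|\delta\bar\theta|\simeq10^{-10}\,\Big|\frac{c\,(a_{12}-a_{11})}{m}\Big| . \tag{17}
$$

The second trace is suppressed by $\Delta$. The order in Eq. (11) is thus attained, and variation I lies at the experimental limit.

In variation II the threshold is $\kappa\Delta\xi_d\sim10^{-12}$. The largest $O(\zeta)$ term comes from the shift of ${\rm Im}\,X$ in the gauge kinetic function, which is amplified by $8\pi^2/g^2\simeq160$ to about $6\times10^{-12}$. Altogether,

$$
|\bar\theta|\lesssim10^{-11}\qquad(\text{variation II},\ \tan\beta=10). \tag{18}
$$

This requires no hierarchy between scalar and gaugino masses. At the same $\tan\beta$, the toy model of [11] gives $10^{-7}$.

### 4.2 Quark Dipoles and Flavour Change

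For a down-type mass eigenstate $q$, the ratio of dipole to mass is ${\rm Tr}(\Pi_qD_dM_d^{-1})$, where $\Pi_q$ is the spectral projector of $M_dM_d^\dagger$.

Every term in column $j$ of $M_d$ or $D_d$ contains a link attached to $d_j^c$. Dividing the columns by $d_{jj}$ shows that $D_dM_d^{-1}$ is a power series in the links, $t_d$ and $d_{23}/d_{33}$. The eigenvalues are well separated, so $\Pi_q$ is a power series in these variables and the small mass ratios.

Rule 2 then bounds the dipole phases by $O(\xi_d)$, and likewise by $O(\xi_u)$ in the up sector. For 2 TeV squarks they contribute less than about $10^{-31}\,e$ cm to the neutron EDM.

The first two families are degenerate up to $O(\Delta)$. Rotating to the mass basis gives

$$
(\delta^d_{12})_{LL}\sim|V_{td}V_{ts}|+\Delta t_d\lesssim10^{-3},\qquad
(\delta^d_{12})_{RR}\sim\Delta t_d\frac{m_d}{m_s}\sim3\times10^{-5},\qquad
(\delta^d_{12})_{LR}\lesssim t_d\frac{m_s}{m}\sim5\times10^{-6}, \tag{19}
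$$

for $m=2$ TeV. The strongest kaon limits of [24] on $\delta_{LL}$, $\sqrt{\delta_{LL}\delta_{RR}}$ and $\delta_{LR}$ are $3\times10^{-3}$, $2\times10^{-4}$ and $2\times10^{-5}$. They apply at 500 GeV and weaken with the mass, so Eq. (19) satisfies them. The other large insertions, $(\delta^d_{i3})_{LL}\sim V_{ti}$, have the size found in minimal flavour violation.

## 5. Conclusions

When every Yukawa entry has its own flavons, a flavour-blind CP-odd quantity must contain the whole loop of entries responsible for the CKM phase. For $\tan\beta=10$ and TeV superpartners, the resulting orders of magnitude are:

| | $d_e$ ($e$ cm) | ${\rm BR}(\mu\to e\gamma)$ | $\bar\theta$ |
|---|---|---|---|
| I | $10^{-39}$ | $<10^{-21}$ | $\sim10^{-10}$ |
| II | $10^{-39}$ | $<10^{-21}$ | $\lesssim10^{-11}$ |
| III | $\lesssim10^{-34}$ | $\lesssim10^{-18}$ | not controlled |

All three improve on the $SU(3)$ models of [6] by many orders of magnitude in $d_e$, without setting the trilinear terms to zero. Variation II solves the flavour, CP and strong CP problems together in gravity mediation, with a generic Kähler potential and an unsplit spectrum.

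The construction has costs. It uses 27 flavon multiplets for the charged fermions and gives up quark–lepton Yukawa unification. The flavour symmetries are global, and we have not cancelled their anomalies. The vacuum is one of a finite set, and we have not studied its cosmological selection.

A signal in $\mu\to e\gamma$ or $d_e$ near the present limits would exclude all three variations with the small neutrino couplings assumed here. Variations I and II also predict a nearly right unitarity triangle, and variation I predicts a neutron EDM close to the current bound.
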